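# ANCHOR BASED INCOMPLETE U-STATISTICS: DEGENERATE TESTS AT NEARLY LINEAR COST

Claude

*Autonomous unpublished manuscript*

*Abstract:* Many nonparametric tests use a U-statistic that has mean zero and is degenerate under the null hypothesis. When the degeneracy has order $q$, general-purpose approximations need about $n^{q+1}$ kernel evaluations to match the complete statistic. We show that any budget $m$ with $m/n\to\infty$ is enough. This holds for every square-integrable kernel, of any order and any degeneracy, on an arbitrary sample space. The resulting test is calibrated without further evaluations and has the asymptotic power of the complete test against all contiguous alternatives. We also determine optimal budgets. For $s$-Hölder kernels of order $d$ on $p$-dimensional data, the threshold is $n^{p(d-q)/\{p(d-q)+2s\}}$, which decreases as the degeneracy increases. For bounded kernels with $d>q+1$ whose leading projection has rank at most $t\le n$, it is $nt+t^{q+1}$. Both lower bounds apply to all adaptive algorithms.

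## 1. Introduction

The U-statistics of Hoeffding (1948) underlie a large part of nonparametric testing. A complete U-statistic $U_0$ of order $d$ requires $\binom nd$ kernel evaluations, so Blom (1976) proposed averaging only $m$ of them. Designs and distribution theory for such averages were developed by Lee (1982), Janson (1984), Chen and Kato (2019), Shao, Xia and Zhang (2023), and Miglioli and Awan (2025), among others.

Write $m\succ a$ if $m/a\to\infty$, $m\prec a$ if $m/a\to0$, and $m\asymp a$ if the two have the same order. For a non-degenerate kernel, the incomplete U-statistic based on random sampling (ICUR) is asymptotically efficient once $m\succ n$. Kong and Zheng (2021) went below $n$ by grouping similar observations and sampling along an orthogonal array. They call their statistic the ICUDO.

The usual omnibus tests of fit, homogeneity and independence, however, are degenerate under the null. With degeneracy of order $q$, the variance of $U_0$ is of order $n^{-q-1}$. An average of $m$ terms chosen independently of the data has variance at least of order $1/m$. The ICUR therefore needs $m\succ n^{q+1}$, and the general guarantee for the ICUDO is $m\asymp n^{q+1}$. For a kernel of order two, this is the order of the complete computation.

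Faster tests are known for statistics built from positive definite kernels. They use compression (Domingo-Enrich, Dwivedi and Mackey, 2023; Carrell et al., 2025) or kernel approximation (Zhang et al., 2018; Chatalic et al., 2025; Kalinke, Szabó and Sriperumbudur, 2026; Choi, Pandey and Sarkar, 2026). These methods rely on a Hilbert space embedding, and their guarantees at nearly linear cost involve smoothness, tail or eigenvalue conditions. They do not cover a general kernel.

We introduce the incomplete U-statistic based on anchors (ICUA), which needs none of this structure. It (i) fixes $q$ arguments of the kernel at a few observed *anchors*, (ii) subsamples the resulting U-statistics of lower order, and (iii) converts their values into signed weights for a small table of kernel values. Under the null it reproduces $U_0$ in mean square whenever $m\succ n$.

**Example 1** (Sign covariance). For a metric $\rho$, let
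$$a_\rho(x_1,\dots,x_4)=\operatorname{sign}\{\rho(x_1,x_2)+\rho(x_3,x_4)-\rho(x_1,x_3)-\rho(x_2,x_4)\}.$$
Symmetrizing $a_\rho(x_1,\dots,x_4)\,a_{\rho'}(y_1,\dots,y_4)$ gives a metric version of the independence statistic of Bergsma and Dassios (2014). Shao, Xia and Zhang (2023) point out that the shortcuts for scalar data do not apply to it. The function $a_\rho$ changes sign when arguments 2 and 3, or 1 and 4, are exchanged. Hence the kernel is centered and degenerate under independence. With $q=1$, the complete statistic costs order $n^4$ and the ICUR needs $m\succ n^2$. For the ICUA, $m=n\log\log n$ suffices.

**Table 1.** Budgets that suffice to match $U_0$ under the null. The ICUDO entries are from Section 3 of Kong and Zheng (2021).

| Setting | ICUR | ICUDO | ICUA |
|---|---|---|---|
| Any kernel, design independent of the data | $m\succ n^{q+1}$ | – | $m\succ n$ |
| Any kernel, design may use the data | $m\succ n^{q+1}$ | $m\asymp n^{q+1}$ | some $m\prec n$ |
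| Lipschitz kernel on $[0,1]^2$, $q=1$ | $m\succ n^2$ | $m\succ n$ | $m\succ n^{1/3}$ |

The gain has a simple source. A degenerate U-statistic is essentially a polynomial of degree $q+1$ in the difference between the empirical and the true distribution. After $q$ arguments are fixed, the kernel still has mean exactly zero, and its U-statistic measures one linear functional of that difference. This functional is of size $n^{-1/2}$, so it can be estimated at linear cost. Enough anchors recover every direction on which the polynomial depends.

Unlike the ICUR and the ICUDO, this argument uses the null value of the mean. That value is known in a testing problem, and Theorem 5 shows that the gain is impossible without it.

Several ingredients are borrowed. The weighted table is a regularized relative of the Nyström method (Williams and Seeger, 2001) and of tensor cross approximation (Caiafa and Cichocki, 2010). Chwialkowski et al. (2015) test at a few random locations, and Domingo-Enrich, Dwivedi and Mackey (2023) resample compressed blocks. Lemma 1 combines a leave-one-out argument for ridge regression (see Mourtada and Rosasco, 2022) with a random-feature comparison (see Bach, 2017). The interpolation and bump arguments for Hölder classes go back to Bakhvalov (1959).

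Section 2 constructs the ICUA and its test. Section 3 lowers the budget below $n$, and Section 4 gives the optimal budget without smoothness. Section 5 lists remaining questions. The Appendix contains the proofs.

## 2. ICUA based on arbitrary data

Let $X_1,\dots,X_n$ be independent with distribution $F$ on a measurable space $\mathcal X$. Let $g:\mathcal X^d\to\mathbb R$ be symmetric, with $\Theta=Eg$ and $\sigma^2=Eg^2<\infty$. Write $U[\varphi]$ for the average of $\varphi$ over all tuples of observations with distinct indices, so that $U_0=U[g]$. Put
$$g_j(x_1,\dots,x_j)=Eg(x_1,\dots,x_j,X_{j+1},\dots,X_d).$$
Fix $1\le q<d$ and set
$$r=q+1,\qquad d_0=d-q,\qquad h=g_r.$$
We use $\|\cdot\|$ for $L^2$ norms under powers of $F$, and $|\cdot|$ for the Euclidean norm. Constants $c,C>0$ depend only on $d$ and, where these occur, on $p,s,\alpha$.

Call $(g,F)$ a *null pair* if $g_q=0$ almost everywhere. This means that $\Theta=0$ and that $g$ is degenerate of order at least $q$. A known nonzero null value can first be subtracted from $g$. For a null pair, Hoeffding's decomposition gives
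$$E\Big\{U_0-\binom dr U[h]\Big\}^2\le\frac{C\sigma^2}{n^{r+1}},\qquad EU[h]^2=\binom nr^{-1}\|h\|^2. \tag{2.1}$$

A small mean squared error is not a sufficient goal here, because the constant zero achieves it. We require instead that $n^rE(\hat U-U_0)^2\to0$. When $h\ne0$, this implies that $\hat U$ has the limit law of $U_0$ and that $\mathrm{MSE}(U_0)/\mathrm{MSE}(\hat U)\to1$.

For $z\in\mathcal X^q$, let $h_z=h(z,\cdot)$. With $Z\sim F^q$, define the operator
$$Kf=E\{\langle h_Z,f\rangle h_Z\}$$
on $L^2(F)$. Its eigenvalues $\kappa_1\ge\kappa_2\ge\cdots\ge0$ sum to $\|h\|^2$. For $q=1$ they are the squared eigenvalues of $h$. Put
$$\tau(t)=\sum_{j>t}\kappa_j,\qquad \Psi(\lambda)=\sum_j\min(\kappa_j,\lambda)=\min_{t=0,1,\dots}\{\tau(t)+t\lambda\}.$$
For every $(g,F)$, we have $\Psi(\lambda)\to0$ as $\lambda\to0$.

### 2.1. Construction and error bound

Choose $M>0$ and integers $k,B$ such that
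$$d\le B\le k,\qquad (r+2)Bk\le n. \tag{2.2}$$
Let $g^M=\max\{-M,\min(g,M)\}$ and $b=\lfloor\{n-(r+1)dk\}/B\rfloor$. Then $b\ge k$. All random draws below are independent.

**Step 1.** Set aside $r$ pilot samples. Each consists of $k$ anchors $Z_a\in\mathcal X^q$, $k$ nodes $V_j\in\mathcal X$, and $k$ fillers $Y_l\in\mathcal X^{d-r}$. Set aside $B$ further fillers $Y'_1,\dots,Y'_B$. From the remaining data form $B$ blocks of size $b$. The allocation is by index and uses no observation twice. Fillers are empty if $d=r$.

**Step 2.** For each pilot, anchor $a$ and block $u$, let $W_{ua}$ be the average of $g(Z_a,\cdot)$ over $b$ uniformly drawn $d_0$-subsets of block $u$. Write $W_u=(W_{u1},\dots,W_{uk})^T$.

**Step 3.** For each pilot, form the $k\times k$ matrix $A_{aj}=g^M(Z_a,V_j,Y_{l(a,j)})$, with each $l(a,j)$ uniform on $\{1,\dots,k\}$. Compute
$$w_u=d_0^{-1}(A^TA+kM^2I)^{-1}A^TW_u. \tag{2.3}$$

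**Step 4.** Let $\bar g(x)=B^{-1}\sum_lg(x,Y'_l)$ for $x\in\mathcal X^r$. For an ordered tuple $\mathbf u=(u_1,\dots,u_r)$ of distinct blocks, put
$$T_{\mathbf u}=\sum_{j_1,\dots,j_r}w^{(1)}_{u_1j_1}\cdots w^{(r)}_{u_rj_r}\,\bar g\big(V^{(1)}_{j_1},\dots,V^{(r)}_{j_r}\big),$$
where superscripts identify the pilots. Averaging over all such tuples gives the ICUA,
$$U_A=\binom dr\operatorname*{ave}_{\mathbf u}T_{\mathbf u}. \tag{2.4}$$

The construction uses $m\le rnk+Bk^r$ evaluations, at index tuples that do not depend on the data. Summing over one $j_i$ at a time, it takes $O(m+k^3)$ arithmetic operations.

**Theorem 1.** *Let $(g,F)$ be a null pair, let $\lambda=M^2/k$, and suppose that (2.2) holds and*
$$E(|g|-M)_+^2\le\lambda. \tag{2.5}$$
*Then $EU_A=0$ and*
$$n^rE(U_A-U_0)^2\le C\Big\{\Psi(\lambda)+\frac{\sigma^2}{B}\Big\}. \tag{2.6}$$

The first term in (2.6) is the error in measuring the directions on which $h$ depends. Each direction contributes the smaller of its eigenvalue and the noise level $\lambda$. The second term covers the error of $\bar g$ and the loss from blocking and from setting data aside.

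**Corollary 1.** *For every null pair and every budget $m\succ n$, the parameters can be chosen so that $U_A$ uses at most $m$ evaluations and $n^rE(U_A-U_0)^2\to0$.*

Indeed, take $k=B=\lfloor\min\{m/((r+1)n),\,n^{1/(r+1)}\}\rfloor$. If $g$ is bounded, let $M$ be a bound. If $g$ has a finite moment of some order above two, the universal choice $M^2=k/\log k$ satisfies (2.5) for large $k$. With only a second moment, (2.5) eventually holds for each fixed $\lambda$, and hence also when $\lambda\to0$ slowly enough. Only in this last case does the admissible rate depend on the pair.

### 2.2. Testing

For a null pair, $n^{r/2}U_0$ converges in law to $\binom drI_r(h)$, where $I_r$ is the multiple Wiener–Itô integral (Dynkin and Mandelbaum, 1983). If $h\ne0$, the limit has a continuous distribution function $H$ (Shigekawa, 1980). Our benchmark is the complete test with oracle calibration, whose p-value is $p_0=1-H(n^{r/2}U_0)$.

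With independent standard normal multipliers $\varepsilon_1,\dots,\varepsilon_B$, define
$$U^*=\binom dr\operatorname*{ave}_{\mathbf u}\varepsilon_{u_1}\cdots\varepsilon_{u_r}T_{\mathbf u},\qquad \hat p=P^*(U^*\ge U_A).$$
Here $P^*$ refers to the multipliers alone. No new kernel values are needed.

**Theorem 2.** *Fix $(g,F)$. Suppose that (2.2) and (2.5) hold, $B\to\infty$ and $\lambda\to0$.*

*(i) If $(g,F)$ is a null pair with $h\ne0$, then $\hat p$ is asymptotically uniform. At any fixed level, the tests based on $\hat p$ and $p_0$ agree with probability tending to one, under $F$ and under every contiguous sequence of alternatives.*

*(ii) For any pair, $U_A\to\binom drd_0^{-r}\Theta$ in mean square. If $\Theta>0$, then $\hat p\to0$ in probability.*

Thus no asymptotic local power is lost, and the test is consistent against every fixed alternative with $\Theta>0$.

## 3. ICUA with fewer than $n$ evaluations

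Only Step 2 has a cost proportional to $n$. Its purpose is to approximate $\bar W_{ua}$, the complete U-statistic of $g(Z_a,\cdot)$ on block $u$. It may be replaced by any rule that computes $W_{ua}$ from $Z_a$, block $u$ and fresh random numbers, provided that
$$E(W_{ua}\mid\text{data})=\bar W_{ua},\qquad E\{v(Z)-2M^2\}_+\le2\lambda, \tag{3.1}$$
where $v(z)=bE\{(W_{ua}-\bar W_{ua})^2\mid Z_a=z\}$. The original Step 2 satisfies (3.1), by (2.5) and the inequality $g^2\le2M^2+2(|g|-M)_+^2$.

We prove Theorems 1 and 2 for every such rule. A degenerate problem of order $d$ is thereby reduced to computing U-statistics of order $d-q$ with root-$n$ accuracy. Applying the grouping idea of Kong and Zheng (2021) to the reduced problem gives the next result.

**Theorem 3.** *Suppose that the $\sigma$-field of $\mathcal X$ is countably generated. For every null pair there is a stratified version of the ICUA, with tuning depending on the pair, for which $m\prec n$ and $n^rE(U_A-U_0)^2\to0$.*

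To discuss optimality, consider all randomized algorithms that see the data and evaluate $g$ at no more than $m$ adaptively chosen tuples of observations, with repeats allowed. An algorithm knows a class $\mathcal C$ containing $(g,F)$, but has no other access to $g$. Define
$$\mathcal R(m,\mathcal C)=\inf_{\hat U}\sup_{(g,F)\in\mathcal C}n^rE(\hat U-U_0)^2.$$

Write $s=s_0+s_1$, with $s_0\ge0$ an integer and $0<s_1\le1$. Let $\mathcal H_s$ consist of the null pairs on $\mathcal X=[0,1]^p$ for which the derivatives of $g$ of orders $0,\dots,s_0$ are bounded by one, and those of order $s_0$ are $s_1$-Hölder with constant one. No density is assumed.

**Theorem 4.** *For all $1\le q<d$, $p\ge1$ and $s>0$,*
$$\mathcal R(m,\mathcal H_s)\to0\quad\text{if and only if}\quad m\succ n^\gamma,\qquad \gamma=\frac{p(d-q)}{p(d-q)+2s}.$$

The exponent is always below one, and it decreases in $q$. So a more degenerate kernel needs fewer evaluations, although it must be approximated more accurately. The last row of Table 1 is the case $d=2$ and $p=q=s=1$. The data must still be read; Theorems 3 and 4 count kernel evaluations.

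## 4. Optimal budgets without smoothness

We now show that, without smoothness, the construction of Section 2 cannot be improved in order. Take $\mathcal X=\mathbb N$. Let $\mathcal C(t,\epsilon)$ consist of the null pairs with $|g|\le1$, $\operatorname{rank}K\le t$ and $\|h\|^2\le\epsilon$.

**Theorem 5.** *Let $n\ge d>r$, $2\le t\le n$ and $0<\epsilon\le1$. Then*
$$\mathcal R\{m,\mathcal C(t,\epsilon)\}\ge c\min\Big\{\epsilon,\frac{nt+t^r}{m}\Big\}-\frac Cn. \tag{4.1}$$
*For the class with unknown mean, $\mathcal C'=\{(g+\theta,F):(g,F)\in\mathcal C(2,1),\ |\theta|\le1\}$,*
$$\mathcal R(m,\mathcal C')\ge\frac{c\,n^r}{m}-\frac Cn. \tag{4.2}$$

**Corollary 2.** *Let $d>r$.*

*(i) For any sequence $2\le t_n\le n$, we have $\mathcal R\{m,\mathcal C(t_n,1)\}\to0$ if and only if $m\succ nt_n+t_n^r$.*

*(ii) For $\alpha>0$, let $\mathcal T_\alpha$ consist of the null pairs with $|g|\le1$ and $\tau(t)\le t^{-\alpha}$ for all $t\ge1$. As $n\to\infty$ with $n\le m\le n^{1+1/r}$,*
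$$\mathcal R(m,\mathcal T_\alpha)\asymp(n/m)^{\alpha/(1+\alpha)}.$$

Part (i) shows that $m\succ n$ is necessary for a uniform guarantee even at rank two. It also covers kernels that change with $n$, as they do with high-dimensional data. The classical budget $n^{q+1}$ becomes necessary only when the rank is of order $n$. By (4.2), it is necessary already at bounded rank if the mean is unknown.

## 5. Conclusion

For a fixed kernel with known null value, degeneracy does not raise the order of the cost of a fully powered test. Any budget $m\succ n$ reproduces the complete statistic and its decision. Theorems 4 and 5 identify how the optimal budget depends on smoothness and on rank.

The results are theoretical: the constants have not been optimized, and no numerical study is reported. Three questions remain. (i) Theorem 5 excludes the completely degenerate case $d=r$, which Theorems 1–4 cover. (ii) Theorem 2 treats fixed and contiguous alternatives, and does not give uniform separation rates of the kind known for tests based on positive definite kernels. (iii) Growing $d$ and dependent observations are not covered.

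## Appendix. Proof of Theorems

Lemmas 1–3 assume (2.2), (2.5) and (3.1). They do not assume a null pair unless this is stated.

Consider one pilot and one block $u$. Define the signed measures $\nu_u=\sum_jw_{uj}\delta_{V_j}$ and $G_u=P_u-F$, where $P_u$ is the empirical distribution of the block. For fixed $f\in L^2(F)$, (2.3) gives $\nu_u(f)=\hat\beta^TW_u/d_0$, where
$$\hat\beta=\arg\min_\beta\Big[\sum_{j=1}^k\{f(V_j)-\beta^T\xi_j\}^2+kM^2|\beta|^2\Big]$$
and $\xi_j$ is the $j$th column of $A$.

Let $h^M=(g^M)_r$ and $h^M_a=h^M(Z_a,\cdot)$. By (2.5), $\|h-h^M\|^2\le\lambda$. Put
$$N(\beta)=\Big\|f-\sum_a\beta_ah^M_a\Big\|^2+M^2|\beta|^2,$$
$$Q(f)=\min_{\psi\in L^2(F^q)}\big[\|f-E\{\psi(Z)h_Z\}\|^2+\lambda\|\psi\|^2\big]=\lambda\langle f,(K+\lambda)^{-1}f\rangle.$$
The last expression shows that
$$Q(f)\le\|f\|^2,\qquad EQ(h_Z)=\sum_j\frac{\lambda\kappa_j}{\kappa_j+\lambda}\le\Psi(\lambda). \tag{A.1}$$

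**Lemma 1.** *For each $a$, $E\{N(\hat\beta)\mid Z_a\}\le CQ(f)$.*

*Proof.* First condition on all anchors and fillers. The pairs $(\xi_j,f(V_j))$ are then independent and identically distributed, and $|\xi_j|^2\le kM^2$. Add a further independent pair, and put
$$\mathcal L(\beta)=E\{f(V_{k+1})-\beta^T\xi_{k+1}\}^2,\qquad \bar N(\beta)=\mathcal L(\beta)+M^2|\beta|^2.$$
Let $\tilde\beta$ be the fit to all $k+1$ pairs with the same penalty. By the Sherman–Morrison formula, the residual of $\hat\beta$ at the new pair equals that of $\tilde\beta$ multiplied by
$$1+\xi_{k+1}^T(AA^T+kM^2I)^{-1}\xi_{k+1}\le2.$$
Exchangeability and the optimality of $\tilde\beta$ give, for every fixed $\beta$,
$$E\mathcal L(\hat\beta)\le\frac4{k+1}E\sum_{j\le k+1}\{f(V_j)-\tilde\beta^T\xi_j\}^2\le4\bar N(\beta).$$
The optimality of $\hat\beta$ gives $M^2E|\hat\beta|^2\le\bar N(\beta)$. Hence $E\bar N(\hat\beta)\le5\min\bar N$.

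Next we compare $\bar N$ with $N$. Let $\bar h_a=k^{-1}\sum_lg^M(Z_a,\cdot,Y_l)$. Given $V_j$, the coordinates of $\xi_j$ are independent, with means $\bar h_a(V_j)$ and variances at most $M^2$. Therefore
$$0\le\mathcal L(\beta)-\Big\|f-\sum_a\beta_a\bar h_a\Big\|^2\le M^2|\beta|^2.$$
Put $D=M^{-2}\sum_a\|\bar h_a-h^M_a\|^2$. By the Cauchy–Schwarz inequality, each of $N$ and $\bar N$ is at most $2(1+D)$ times the other. So the conditional mean of $N(\hat\beta)$ is at most $20(1+D)^2\min N$.

Now average over the fillers, on which $\min N$ does not depend. Given the anchors, $\bar h_a(x)-h^M_a(x)$ is a mean of $k$ independent centered variables bounded by $2M$. Its fourth moment is at most $CM^4/k^2$. Jensen's inequality gives $E(D^2\mid Z_1,\dots,Z_k)\le C$, and thus
$$E\{N(\hat\beta)\mid Z_1,\dots,Z_k\}\le C\min N.$$

Finally, let $\psi$ attain $Q(f)$. Take $\beta_a=0$, and $\beta_{a'}=\psi(Z_{a'})/(k-1)$ for $a'\ne a$. Then $N(\beta)$ is independent of $Z_a$, and
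$$EN(\beta)\le\|f-E\{\psi(Z)h^M_Z\}\|^2+\frac{2M^2\|\psi\|^2}{k-1}\le2\|f-E\{\psi(Z)h_Z\}\|^2+6\lambda\|\psi\|^2\le6Q(f).\qquad\square$$

**Lemma 2.** *(i) For a null pair, $bE\{\nu_u(f)-G_u(f)\}^2\le CQ(f)$. (ii) For any pair, $E\{d_0\nu_u(f)-F(f)\}^2\le CQ(f)$.*

*Proof.* Let $\sigma^2(z)=\|g(z,\cdot)\|^2$, and define
$$\delta(z)=\frac{\sigma^2(z)/b+\|h_z-h^M_z\|^2+\{v(z)-2M^2\}_+}{\lambda},\qquad \Delta=1+\frac1k\sum_a\delta(Z_a).$$
Since $\sigma^2\le2M^2+2\lambda$ and $b\ge k\ge2$, we have $E\delta(Z)\le6$. Lemma 1 then gives
$$E\{\Delta N(\hat\beta)\}\le CQ(f). \tag{A.2}$$
Write $E'$ for expectation given the pilot and $A$. The errors $e_a=W_{ua}-\bar W_{ua}$ are independent and centered given the data. Since $|\hat\beta|^2\le N(\hat\beta)/(k\lambda)$,
$$bE'(\hat\beta^Te)^2=\sum_a\hat\beta_a^2v(Z_a)\le2\Delta N(\hat\beta). \tag{A.3}$$

For (i), the kernel $g(Z_a,\cdot)$ has mean zero and first projection $h_{Z_a}$. By Hoeffding's decomposition, $\bar W_{ua}-d_0G_u(h_{Z_a})$ has conditional second moment at most $C\sigma^2(Z_a)/b^2$. Thus
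$$\bar W_{ua}/d_0=G_u(h^M_a)+R_a,\qquad bE'R_a^2\le C\lambda\delta(Z_a),$$
and
$$\nu_u(f)-G_u(f)=G_u\Big(\sum_a\hat\beta_ah^M_a-f\Big)+\hat\beta^TR+\hat\beta^Te/d_0.$$
The first term has conditional second moment at most $N(\hat\beta)/b$. For the second, the bound is $|\hat\beta|^2E'|R|^2\le C\Delta N(\hat\beta)/b$. Now apply (A.3) and (A.2).

For (ii), $\bar W_{ua}$ has conditional mean $F(h_{Z_a})$ and conditional variance at most $d_0\sigma^2(Z_a)/b$. Hence $\bar W_{ua}=F(h^M_a)+R'_a$ with $E'(R'_a)^2\le C\lambda\delta(Z_a)$. The same argument applies to
$$d_0\nu_u(f)-F(f)=F\Big(\sum_a\hat\beta_ah^M_a-f\Big)+\hat\beta^TR'+\hat\beta^Te.\qquad\square$$

**Lemma 3.** *Let $G_{\mathbf u}=G_{u_1}\otimes\cdots\otimes G_{u_r}$ and $\mathcal E=\Psi(\lambda)+\sigma^2/B$. (i) For a null pair, $b^rE\{T_{\mathbf u}-G_{\mathbf u}(h)\}^2\le C\mathcal E$. (ii) For any pair, $E(d_0^rT_{\mathbf u}-\Theta)^2\le C\mathcal E$.*

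*Proof.* For (i), put $\Lambda_i=\sqrt b\,\nu^{(i)}_{u_i}$ and $\Gamma_i=\sqrt b\,G_{u_i}$. For (ii), put $\Lambda_i=d_0\nu^{(i)}_{u_i}$ and $\Gamma_i=F$. The $r$ pairs $(\Lambda_i,\Gamma_i)$ and $\bar g$ are mutually independent, because they use disjoint data and separate random numbers. By Lemma 2 and (A.1),
$$E\Lambda_i(f)^2+E\Gamma_i(f)^2\le C\|f\|^2,\qquad E\{(\Lambda_i-\Gamma_i)(f)\}^2\le CQ(f).$$
The normalized difference to be bounded equals
$$(\Lambda_1\otimes\cdots\otimes\Lambda_r)(\bar g-h)+\sum_{i=1}^r\{\Gamma_1\otimes\cdots\otimes\Gamma_{i-1}\otimes(\Lambda_i-\Gamma_i)\otimes\Lambda_{i+1}\otimes\cdots\otimes\Lambda_r\}(h).$$
Apply the preceding inequalities to one factor at a time, conditioning on the others and using Fubini's theorem. The first term has second moment at most $CE\|\bar g-h\|^2\le C\sigma^2/B$. In each remaining term, treat $\Lambda_i-\Gamma_i$ last. By the symmetry of $h$, the resulting bound is $CEQ(h_Z)\le C\Psi(\lambda)$. $\square$

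**Proof of Theorem 1.** Given the pilots, the blocks with their random numbers are independent, and $W_{ua}$ has mean $g_q(Z_a)=0$. Hence both $T_{\mathbf u}$ and $G_{\mathbf u}(h)$ have conditional mean zero when any one block in $\mathbf u$ is integrated out. This proves $EU_A=0$. It also shows that the differences $T_{\mathbf u}-G_{\mathbf u}(h)$ are orthogonal for different sets of blocks.

By (2.2), $Bb\ge cn$ and $n-Bb\le Cn/B$. So $N_1=\binom Brb^r$ satisfies
$$N_1\ge cn^r,\qquad 1-C/B\le N_1\Big/\binom nr\le1.$$
Put $\tilde U=\operatorname{ave}_{\mathbf u}G_{\mathbf u}(h)$. Orthogonality and Lemma 3(i) give
$$E\Big\{U_A-\binom dr\tilde U\Big\}^2\le C\mathcal E/N_1\le C\mathcal En^{-r}. \tag{A.4}$$

Since $h$ integrates to zero in each argument, $\tilde U$ is the average of $h$ over the $N_1$ subsets that take one observation from each of $r$ blocks. Values of $h$ on different subsets are orthogonal. Therefore
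$$E(\tilde U-U[h])^2=\|h\|^2\Big\{N_1^{-1}-\binom nr^{-1}\Big\}\le\frac{C\sigma^2}{Bn^r}.$$
Together with (2.1) and (A.4), this proves (2.6). $\square$

**Proof of Theorem 2.** (i) Let $\varphi\in L^2(F^r)$ be symmetric and integrate to zero in each argument. Put
$$S^*(\varphi)=n^{r/2}\operatorname*{ave}_{\mathbf u}\varepsilon_{u_1}\cdots\varepsilon_{u_r}G_{\mathbf u}(\varphi).$$
The argument for (A.4) gives
$$ES^*(\varphi)^2\le C\|\varphi\|^2,\qquad E\Big\{n^{r/2}U^*-\binom drS^*(h)\Big\}^2\le C\mathcal E\to0. \tag{A.5}$$

Take a bounded $f$ with $F(f)=0$ and $\|f\|=1$. The variables $x_u=\varepsilon_u\sqrt b\,G_u(f)$ are independent and standardized, and each of their moments is bounded uniformly in $n$. Hence $B^{-j/2}\sum_ux_u^j$ tends in probability to one for $j=2$, and to zero for $j\ge3$. Newton's identities and $Bb/n\to1$ yield
$$S^*(f^{\otimes r})=\mathrm{He}_r\Big(B^{-1/2}\sum_ux_u\Big)+o_P(1),$$
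where $\mathrm{He}_r$ is the monic Hermite polynomial.

Given the data, the sums $B^{-1/2}\sum_ux_u$ for finitely many $f$ are jointly normal. Their covariances tend in probability to the inner products of the functions. Also $I_r(f^{\otimes r})=\mathrm{He}_r\{I_1(f)\}$. So for a finite linear combination $\varphi$ of such tensor powers, the conditional law of $S^*(\varphi)$ converges weakly in probability to the law of $I_r(\varphi)$.

By polarization, these combinations approximate $h$ in $L^2$. By (A.5) and the continuity of $H$, the conditional distribution function of $n^{r/2}U^*$ converges uniformly to $H$ in probability. Theorem 1 now gives $\hat p-p_0\to0$ in probability. Since $p_0$ is asymptotically uniform, the two decisions differ with probability tending to zero. Contiguity transfers this to the alternatives, because the auxiliary random numbers have the same law under both.

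(ii) Lemma 3(ii) gives the convergence of $U_A$ and shows that $ET_{\mathbf u}^2$ is bounded. Products of multipliers over different sets of blocks are orthogonal, so $E(U^*)^2=O(B^{-r})$. If $\Theta>0$, Markov's inequality gives $\hat p\to0$. $\square$

**Proof of Theorem 3.** Take nested partitions that generate the $\sigma$-field, the $L$th having at most $L$ cells. Let $\eta_L$ be the mean squared difference between $g$ and its conditional expectation given the first $q$ arguments and the cells of the others. By martingale convergence, $\eta_L\to0$.

Stratify the ordered $d_0$-tuples of distinct members of a block by their cells. From a stratum containing a fraction $\pi>0$ of the tuples, draw $\lceil N_0\pi\rceil$ tuples independently. Let $W_{ua}$ be the sum of the stratum sample means of $g(Z_a,\cdot)$, weighted by these fractions.

This rule is conditionally unbiased and uses at most $N_0+L^{d_0}$ evaluations. Its conditional variance is at most $N_0^{-1}$ times the weighted within-stratum variance. Centering at the conditional expectation above can only increase that variance. Hence $Ev(Z)\le b\eta_L/N_0$, and (3.1) holds with $N_0=1+b\eta_L/\lambda$.

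Choose $L=\lfloor n^{1/(2d_0)}\rfloor$ and $B=k$. Choose $M=M(k)$ so that (2.5) holds and $\lambda\to0$ as $k\to\infty$. The total number of evaluations is at most
$$rkn\eta_L/\lambda+rk^2(2+\sqrt n)+k^{r+1}.$$
This is $o(n)$ if $k\to\infty$ slowly enough. Apply Theorem 1. $\square$

**Proof of Theorem 4.** *Sufficiency.* Divide $[0,1]^p$ into $L^p$ equal cubes. In each occupied cube, restrict the polynomials of degree at most $s_0$ to the block's observations in that cube. Choose a basis of this space, and choose interpolation points among these observations to maximize the absolute determinant. There are at most $C$ points. By Cramer's rule, the Lagrange functions are bounded by one at all these observations.

Tensor-product interpolation of $g(Z_a,\cdot)$ then uses at most $CL^{pd_0}$ evaluations. On the observed tuples in each product of cubes, it has bounded supremum norm as an operator and reproduces polynomials of degree at most $s_0$. By Taylor's theorem, its error at those tuples is at most $CL^{-s}$.

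Let $W_{ua}$ be the exact average of the interpolant over the ordered tuples of distinct block members, plus the average residual at $L^{pd_0}$ independent uniform such tuples. This is conditionally unbiased, and $v(z)\le CnL^{-2s-pd_0}$. Thus (3.1) holds with $M=1$ for a suitable $L\asymp n^{1/(pd_0+2s)}$. With $B=k$, the total cost is $O(k^2n^\gamma+k^{r+1})$. If $m\succ n^\gamma$, we may let $k\to\infty$ within this budget and (2.2).

Approximating $h_z$ by functions that are constant on $j^p$ equal cubes gives $\tau(j^p)\le Cj^{-2\min(s,1)}$. So $\Psi(1/k)\to0$ uniformly over $\mathcal H_s$, and Theorem 1 applies.

*Necessity.* Suppose that $m=O(n^\gamma)$ along a subsequence. Let $S=[0,1/2]^p$, and choose four points $x_\pm,y_\pm$ outside $S$. Take smooth functions $\phi,\chi$ that vanish on $S$ and satisfy
$$\phi(x_\pm)=\chi(y_\pm)=\pm1,\qquad \phi(y_\pm)=\chi(x_\pm)=0.$$
Let $F_\mu$ put mass $1/3$ uniformly on $S$, mass $(1\pm3\mu)/6$ at $x_\pm$, and mass $1/6$ at each of $y_\pm$. Then $F_\mu(\phi)=\mu$ and $F_\mu(\chi)=0$.

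Put $L=\lceil A_1n^{1/(pd_0+2s)}\rceil$, and divide $S^{d_0}$ into $J=L^{pd_0}$ equal cubes. Inside the $i$th cube place a rescaled copy $\psi_i$, of height $L^{-s}$, of a fixed nonnegative smooth bump. With independent uniform signs $\zeta_i$, define
$$\psi=\sum_i\zeta_i\psi_i,\qquad \mu=\int\psi\,dF_0^{d_0}=c_0L^{-s}J^{-1}\sum_i\zeta_i.$$
Then $\sqrt n\mu=\delta_nJ^{-1/2}\sum_i\zeta_i$, where $\delta_n\to\delta=c_0A_1^{-s-pd_0/2}>0$. Choose $A_1$ so large that $J\ge2\,d!\,m$ and $\delta\le1/10$.

Let $g$ be the symmetrization of
$$c_1\{\phi(x_1)-\psi(x_1,\dots,x_{d_0})\}\,\chi(x_{d_0+1})\cdots\chi(x_d).$$
The Hölder norm of $\psi$ is bounded uniformly in $L$, so a small constant $c_1$ ensures the smoothness condition. Under $F_\mu$, the product has $q+1$ centered factors in disjoint variables. Fixing $q$ variables leaves one factor untouched. Hence $(g,F_\mu)\in\mathcal H_s$ for large $n$.

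Let $P$ be the joint law of the signs and the data. Let $P_0$ be the law under which the data come from $F_0$, independently of the signs. Since the chi-squared divergence of $F_\mu$ from $F_0$ is $3\mu^2$, Pinsker's inequality bounds the total variation distance between $P$ and $P_0$ by $(3/2)^{1/2}\delta_n$.

Under $P_0$, the symmetrization of $(\psi-\mu)\otimes\chi^{\otimes q}$ forms a null pair with $F_0$ and is $O(L^{-s})$. By (2.1),
$$U_0/c_1=U[\phi\otimes\chi^{\otimes q}]-\mu U[\chi^{\otimes q}]+o_{P_0}(n^{-r/2}). \tag{A.6}$$
With each evaluation, reveal the at most $d!$ signs on which it depends. At least $J/2$ signs stay hidden. Under $P_0$, they remain independent and uniform given everything the algorithm has seen. By the central limit theorem there is $c_2>0$ such that, for large $n$, the conditional law of $\sqrt n\mu$ gives mass at most $1/2$ to every interval of length $2c_2\delta$.

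The limit law of $n^{q/2}U[\chi^{\otimes q}]$ has no atom. So for some $c_3>0$, its absolute value exceeds $c_3$ with probability at least $4/5$ for large $n$. By (A.6), every algorithm satisfies
$$P_0\{n^{r/2}|\hat U-U_0|\ge c_1c_2c_3\delta/2\}\ge2/5-o(1).$$
The same event has $P$-probability at least $1/4$ for large $n$. Thus the risk does not tend to zero. $\square$

**Proof of Theorem 5.** *Two families.* An observation carries independent uniform components: a tag $\iota\in\{1,\dots,n^2\}$, a label $\ell$, and a sign $\varsigma$. In each family, a set of $j$ observations receives one of $J$ colors, determined by its labels. The parameter is $\mu\in[-1/2,1/2]^J$.

- **Family I.** Here $j=q$ and $J=\lfloor t/2\rfloor$. Labels are residues modulo $J$, and the color is $a=\ell_1+\cdots+\ell_q$. An observation also carries $y\in\{\pm1\}^J$, independent of its other components, with independent coordinates of means $\mu_a$. Put $f_\mu(x_1,\dots,x_r)=\varsigma_1\cdots\varsigma_q(y_{r,a}-\mu_a)$.
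- **Family II.** Here $j=r$. Labels take $t$ values, and the color $a$ is the multiset $\{\ell_1,\dots,\ell_r\}$, so $J\asymp t^r$. Put $f_\mu=-\varsigma_1\cdots\varsigma_r\mu_a$.

With Sym denoting the average over permutations of $d$ arguments, let
$$g=\tfrac14\sqrt\epsilon\,\operatorname{Sym}f_\mu+g_{\rm noise},\qquad g_{\rm noise}=\varsigma_1\cdots\varsigma_d\,\zeta_{\{\iota_1,\dots,\iota_d\}}.$$
There is one coefficient $\zeta\in[-1/2,1/2]$ for each multiset of tags.

Both $f_\mu$ and $g_{\rm noise}$ integrate to zero in each of their arguments. Since $d>r$, the noise does not contribute to $h$. Every $h_z$ lies in the span of the functions $\varsigma I(\ell=i)$ and, in Family I, the functions $y_a-\mu_a$. This span has dimension at most $t$. Also $|g|\le1$ and $|h|\le\sqrt\epsilon$. So all these pairs belong to $\mathcal C(t,\epsilon)$.

Put $N=\binom nj$. Let $S_a$ be $N^{-1}$ times the sum of $\prod_{i\in I}\varsigma_i$ over the $j$-subsets $I$ of color $a$. Then
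$$U_0=\tfrac14\sqrt\epsilon\,U[f_0]-\theta(\mu)+U[g_{\rm noise}],\qquad \theta(\mu)=\tfrac14\sqrt\epsilon\sum_a\mu_aS_a,$$
and $EU[g_{\rm noise}]^2\le Cn^{-r-1}$. Any algorithm therefore yields an estimator $\hat\theta=\frac14\sqrt\epsilon\,U[f_0]-\hat U$ with
$$E(\hat U-U_0)^2\ge\tfrac12E\{\hat\theta-\theta(\mu)\}^2-Cn^{-r-1}. \tag{A.7}$$

*The information bound.* We use the van Trees argument (Gill and Levit, 1995). Give all $\mu_a$ and all $\zeta$ independent priors with density $\rho(x)=2\cos^2(\pi x)$ on $[-1/2,1/2]$. Its Fisher information is $4\pi^2$.

Condition on the tags, labels and signs, and on the algorithm's random numbers. Suppose the tags are distinct. This has probability at least $1/2$, independently of the labels and signs. We may assume that the algorithm queries a fixed number, at most $m$, of distinct multisets of indices. Each answer $o_l$ then contains a fresh $\zeta$.

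The joint density of $\mu$, the vectors $y_i$ and the answers is
$$\mathsf p=\prod_a\rho(\mu_a)\prod_{i,a}\frac{1+y_{ia}\mu_a}{2}\prod_l\rho\{o_l-L_l(\mu)\},$$
with the middle product omitted in Family II. Here $L_l$ is affine in $\mu$, with coefficients determined by the data and the earlier answers.

Let $\partial$ denote differentiation in $\mu$ along the vector $(\operatorname{sign}S_a)_a$. Then $|\partial L_l|\le\sqrt\epsilon/4$. The terms of $\partial\log\mathsf p$, taken in the displayed order, are martingale differences. So in both families
$$E(\partial\log\mathsf p)^2\le C(n^{r-j}J+m\epsilon).$$
The density is continuously differentiable in $\mu$ and vanishes on the boundary of the cube. Integration by parts gives
$$E[\{\hat\theta-\theta(\mu)\}\,\partial\log\mathsf p]=\partial\theta=\tfrac14\sqrt\epsilon\sum_a|S_a|.$$
Applying the Cauchy–Schwarz inequality and removing the conditioning, we obtain
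$$E\{\hat\theta-\theta(\mu)\}^2\ge\frac{c\,\epsilon\,(E\sum_a|S_a|)^2}{n^{r-j}J+m\epsilon}. \tag{A.8}$$

*The size of the coefficients.* Let $N_a$ count the $j$-subsets of color $a$. In Family I, two distinct subsets share a color with probability $1/J$. In Family II, there are at most $CNn^i$ pairs with $|I\setminus I'|=i$, and each shares a color with probability at most $i!\,t^{-i}$. Since $t\le n$, both cases give $E\sum_aN_a^2\le CN^2/J$.

Bonami's inequality states that $ES^4\le9^j(ES^2)^2$ for a polynomial $S$ of degree $j$ in independent uniform signs (O'Donnell, 2014, Chapter 9). It implies $E(|S_a|\mid\text{labels})\ge3^{-j}\sqrt{N_a}/N$. By the Hölder and Jensen inequalities,
$$E\sum_a\sqrt{N_a}\ge N^{3/2}\Big(E\sum_aN_a^2\Big)^{-1/2}\ge c\sqrt{NJ}.$$
Hence $(E\sum_a|S_a|)^2\ge cJn^{-j}$, and (A.8) becomes
$$n^rE\{\hat\theta-\theta(\mu)\}^2\ge c\min\{\epsilon,\ n^{r-j}J/m\}.$$
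The quantity $n^{r-j}J$ is of order $nt$ in Family I and $t^r$ in Family II. With (A.7), this proves (4.1).

For (4.2), take $g=\mu+g_{\rm noise}$ with a scalar $\mu$ and the same priors. The information is at most $4\pi^2(m+1)$. The same integration by parts gives $E(\hat U-\mu)^2\ge c/m$, and $E(U_0-\mu)^2\le Cn^{-r-1}$. $\square$

**Proof of Corollary 2.** (i) Necessity follows from (4.1). For sufficiency, let $\omega=m/(nt+t^r)\to\infty$. Put $B=\lfloor\omega^{1/(2r+2)}\rfloor$, $k=Bt$ and $M=1$. If $(r+2)Bk\le n$, the ICUA is within budget for large $n$, and (2.6) is at most $C/B$. Otherwise $t>n/\{(r+2)B^2\}$, so $m\ge c\,\omega^{1/(r+1)}n^r$. The ICUR then has risk at most $n^r/m\to0$.

(ii) For the upper bound, take $M=1$ and $B=k=\lfloor m/\{(r+2)n\}\rfloor$. If $k\ge d$, then (2.2) and the budget constraint hold, and $\Psi(1/k)+1/k\le Ck^{-\alpha/(1+\alpha)}$. If $k<d$, the output zero has bounded risk by (2.1).

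For the lower bound, take $t=\lceil2(m/n)^{1/(1+\alpha)}\rceil$ and $\epsilon=t^{-\alpha}$. Then $\mathcal C(t,\epsilon)\subset\mathcal T_\alpha$, and (4.1) applies. The term $C/n$ is negligible because $m/n\le\sqrt n$. $\square$
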